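# Outgoing nonlinear waves in periodically driven repulsive lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** A semi-infinite nonlinear chain, with or without on-site potential, is driven at its end by a prescribed small periodic motion. We prove that, for all driving frequencies outside a set of small measure, the chain has an exact time-periodic state that converges exponentially with distance to an outgoing multi-phase wave. The forces are arbitrary analytic functions, and any number of harmonics may lie in the pass band. For a sinusoidal driver we obtain the second harmonic and the static mode, with errors bounded uniformly in distance. The spatial beating of the second harmonic persists along the whole chain. In a steady chain of pendula, however, the anharmonic coupling produces no plateau of dilatation at second order.

## I. Introduction

Chains of repelling particles, such as trapped ions, compressed beads or magnets, are both nonlinear and dispersive. When one end is shaken periodically, the nonlinearity generates harmonics. Those in the pass band travel along the chain and exchange energy with each other.

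Sánchez-Morcillo *et al.* [1] described this exchange in a granular chain by successive approximations. Mehrem *et al.* [2] extended the calculation to inverse power-law forces and observed the spatial beating of the second harmonic in a chain of magnetic pendula. They also observed a saturation of the static dilatation. Their formulas are truncated at second order and omit the on-site potential. They do not show that a steady state with these properties exists on the half-line.

Existence was studied by Deift, Kriecherbauer and Venakides [3] for chains without on-site potential. They constructed steady states for general forces when at most one harmonic propagates, and for the Toda force with any number of propagating harmonics. For general forces and two or more harmonics they met a small-divisor problem, which they left open.

Kriecherbauer [4] later constructed multi-phase waves on the doubly infinite chain, again without on-site potential. He assumed a non-degenerate nonlinearity and a Diophantine condition, and obtained a set of wave amplitudes of large relative measure. A given driver selects only a curve in the space of amplitudes, so this measure statement does not decide whether that driver has a steady state. For pinned chains, Garrido *et al.* [5] constructed periodic states when no multiple of the forcing frequency lies in the band.

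In this work we solve the existence problem for every prescribed driver, at small amplitude and for most frequencies. We allow an on-site potential and any number of propagating harmonics, and we need no non-degeneracy of the nonlinearity. To our knowledge this is the first such result for a non-integrable chain with two or more propagating harmonics. We then derive harmonic-generation and dilatation formulas that hold at every distance.

Several ingredients are borrowed. The splitting into a travelling wave and a boundary layer is from [3]. Counterterms go back to Moser [6], and were used in Cartesian variables in [7]. Newton's method is combined with reducibility as in [8], and the resonance estimate follows ideas of [9,10]. All steps are proved below, apart from one elementary sublevel estimate that is quoted.

Section II presents the model and the theorem, and Sec. III gives the proof. Section IV treats the magnetic chain, and Sec. V concludes.

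## II. Theoretical model

### A. Equation of motion

In units where the mass and the linear stiffness equal one,

$$
\ddot u_n=V'(u_{n+1}-u_n)-V'(u_n-u_{n-1})-W'(u_n),\quad n\ge1,\qquad u_0=\varepsilon h(\omega t).\tag{1}
$$

The forces are real analytic near zero:

$$
V'(x)=x+f(x),\quad W'(x)=\omega_0^2x+g(x),\qquad f=f_2x^2+\cdots,\quad g=g_2x^2+\cdots .
$$

The chain is either *pinned* ($\omega_0>0$) or *unpinned* ($W\equiv0$). The driver $h(t)=\sum_ph_pe^{ipt}$ is real, with $h_0=0$ and $\sum|h_p|<\infty$.

### B. Dispersion relation

Put $c_p=2+\omega_0^2-p^2\omega^2$. We call $\omega$ a *threshold* if $|c_p|=2$ for some $p\ge1$. Fix a compact interval $I\subset(0,\infty)$ without thresholds.

On $I$, the set $\mathcal P=\{p\ge1:|c_p|<2\}$ of propagating harmonics is constant. Let $m$ be its size. The linear wavenumbers are given by

$$
2\cos\kappa_p=c_p,\qquad 0<\kappa_p<\pi,\qquad p\in\mathcal P .
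$$

They have positive group velocity. Wavenumbers, phases and the unit vectors $e_p\in\mathbb Z^m$ are extended to $-\mathcal P$ as odd functions of $p$.

The zero harmonic of the unpinned chain is treated separately. All the remaining harmonics are *evanescent*. For them we define $z_p$ by $z_p+z_p^{-1}=c_p$ and $|z_p|<1$. We fix $\sigma>0$ such that $|z_p|\le e^{-3\sigma}$ for all of them, on a neighbourhood of $I$.

### C. Analytical solutions

**Theorem 1.** *Fix $V,W,h,I$ and $\delta\in(0,1)$. There are $\varepsilon_0,C,\vartheta>0$ with the following property. For each $0<\varepsilon<\varepsilon_0$ there is a closed set $I_\varepsilon\subset I$ with*

$$|I\setminus I_\varepsilon|\le C\varepsilon^{\vartheta},$$

*such that for $\omega\in I_\varepsilon$, Eq. (1) has a real solution of period $2\pi/\omega$ satisfying*

$$
\big|u_n(t)-\varepsilon\,[\,bn+U(\theta_n(t))\,]\big|\le C\varepsilon e^{-\sigma n},\qquad \theta_n(t)=(p\omega t-k_pn)_{p\in\mathcal P}.\tag{2}
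$$

*Here $U$ is real analytic on the torus $\mathbb T^m$, $|b|\le C\varepsilon$, and $b=0$ in the pinned case. The wave is outgoing, in the sense that*

$$
|k_p-\kappa_p|\le C\varepsilon^{2-\delta},\qquad \Big|U(\theta)-\sum_{p\in\pm\mathcal P}h_pe^{i\theta_p}\Big|\le C\varepsilon^{1-\delta}.\tag{3}
$$

*If $m\le1$, then $I_\varepsilon=I$. For almost every $\omega\in I$, the amplitudes $\varepsilon$ with $\omega\in I_\varepsilon$ have density one at $\varepsilon=0$.*

## III. Construction of the solutions

Throughout, $\varrho=\delta/3$ and $\varepsilon$ is small. An integer $r\ge3$ and an exponent $\tau$ are fixed in Sec. III F from the linear dispersion relation alone. If $m=0$, only Sec. III E is needed, with the travelling wave equal to zero.

### A. Travelling waves

In the pinned case write $u=\varepsilon y$. In the unpinned case let $\varepsilon y_n$ be the oscillating part of $u_n$ plus the time average of $u_{n+1}-u_n$.

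Let $S$ be the shift $n\mapsto n+1$. Put $D=S-1$ and $D^*=S^{-1}-1$, except on the unpinned zero harmonic, where $D=D^*=1$. In both cases $\varepsilon Dy$ is the strain, and the equations of motion follow from

$$
Ly+\varepsilon N(y)=0,\qquad L=\partial_t^2+\omega_0^2+D^*D,\qquad N(y)=\varepsilon^{-2}\big[D^*f(\varepsilon Dy)+g(\varepsilon y)\big].\tag{4}
$$

The unpinned zero harmonic of (4) is imposed for all $n\ge0$. It says that every bond carries the same mean force as at rest. On that harmonic $L=1$, and on any other $L=c_p-S-S^{-1}$. We write $N_2(y)=f_2D^*(Dy)^2+g_2y^2$ for the quadratic part of $N$.

A travelling wave is a sequence $Y(\theta_n(t))$. Let $\mathbf p=(p)_{p\in\mathcal P}$. The mode $e^{i\ell\cdot\theta}$ belongs to the harmonic $\ell\cdot\mathbf p$, and $S$ multiplies it by $e^{-i\ell\cdot k}$. We first solve

$$
LY+\varepsilon N(Y)=\sum_{p\in\pm\mathcal P}\lambda_pe^{i\theta_p},\qquad Y_{e_p}=a_p,\quad a_{-p}=\bar a_p,\tag{5}
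$$

for $Y$ and the counterterms $\lambda_p$. The independent parameters are

$$
\xi=(\omega,k,a)\in\Xi=J\times(0,\pi)^m\times\Big\{|a_p|<1+\sum_{p'}|h_{p'}|\Big\},
$$

where $J$ is a sufficiently small open neighbourhood of $I$.

We work with operator series $T=\sum_{\ell,n}e^{i\ell\cdot\theta}T_{\ell n}S^n$. The matrix $T_{\ell n}$ depends on $\xi$ and may depend on the harmonic $p$ on which it acts. For open $O\subset\Xi$ and $0\le s\le1$, put

$$
\|T\|_s=\sum_{\ell,n}\sum_{|\beta|\le r}e^{s|\ell|+\sigma|n|}\langle\ell,n\rangle^{r-|\beta|}\sup_{\xi\in O,\;p}|\partial_\xi^\beta T_{\ell n}|,
$$

where $|\ell|=\sum|\ell_p|$ and $\langle\ell,n\rangle=1+|\ell|+|n|$. Functions of $\theta$ are normed as multiplication operators. For quantities independent of $\theta$ this is the $C^r$ norm.

In a product $TT'$, commuting $S^n$ past $e^{i\ell'\cdot\theta}$ gives the phase $e^{-in\ell'\cdot k}$. Each derivative of this phase costs at most $\langle\ell,n\rangle\langle\ell',n'\rangle$. Also $\langle\ell+\ell',n+n'\rangle\le\langle\ell,n\rangle\langle\ell',n'\rangle$. Leibniz's rule therefore gives

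$$\|TT'\|_s\le C\|T\|_s\|T'\|_s,$$

with $C$ independent of $s$ and $O$. The same bound holds for the action of $T$ on a function. Hence $N$ is analytic on any fixed ball, uniformly in $\varepsilon$. Its derivative $N'(Y)$ is a bounded series, Lipschitz in $Y$.

### B. Reduction to the propagating harmonics

Let $\Pi$ project onto the harmonics $\pm\mathcal P$, and let $\Pi'=1-\Pi$. On an evanescent harmonic,

$$L^{-1}=\frac{z_p}{1-z_p^2}\sum_nz_p^{|n|}S^n ,$$

so $L^{-1}\Pi'$ has finite norm. By contraction, the equation $\Pi'Y=-\varepsilon L^{-1}\Pi'N(Y)$ determines $\Pi'Y=O(\varepsilon)$ as a function of $\Pi Y$. The derivative of the reduced nonlinearity $\Pi N(Y)$ is

$$\Pi N'(1+\varepsilon L^{-1}\Pi'N')^{-1}\Pi ,$$

which is again a bounded series, Lipschitz in $\Pi Y$.

Write $\Pi Y=\sum_{p\in\pm\mathcal P}e^{i\theta_p}X_p$ and $\Pi N(Y)=\sum_{p\in\pm\mathcal P} e^{i\theta_p}\mathcal N_p$. The Fourier modes of $X_p$ and $\mathcal N_p$ lie in

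$$\Lambda=\{\ell\in\mathbb Z^m:\ell\cdot\mathbf p=0\}.$$

Introduce $X'_p=e^{ik_p}S^{-1}X_p$ and the vector $Z=(X_p,X'_p)_{p\in\pm\mathcal P}$, which has $d=4m$ components. Then (5) becomes

$$
F(Z,\lambda):=(S-A_0)Z+\varepsilon G(Z)+\iota\lambda=0,\qquad \pi Z=a,\tag{6}
$$

where

$$
A_0=\bigoplus_{p\in\pm\mathcal P}e^{ik_p}\begin{pmatrix}c_p&-1\\1&0\end{pmatrix},\qquad(\iota\lambda)_p=(e^{ik_p}\lambda_p,0),\qquad G=-\iota\mathcal N .
$$

Here $(\pi Z)_p=[X_p]$, and brackets denote the average over $\theta$. The derivative $G'(Z)$ is a bounded series, Lipschitz in $Z$. It contains only $\ell\in\Lambda$, and its coefficients do not depend on a harmonic index. The same is true of every series in Sec. III C.

The eigenvalues $e^{i(k_p\pm\kappa_p)}$ of $A_0$ lie on the unit circle. The linear map

$$
(w_0,\lambda)\mapsto\big((1-A_0)w_0+\iota\lambda,\ \pi w_0\big)\tag{7}
$$

on constant vectors has a bounded inverse. Indeed, $\pi$ gives the first entry of each block of $w_0$, the second rows give the other entries, and the first rows give $\lambda$.

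For $\varepsilon=0$, Eq. (6) is solved by

$$Z_0=(a_p,e^{ik_p}a_p)_p,\qquad\lambda_{0,p}=(c_p-2\cos k_p)a_p,$$

which corresponds to $Y_0=\sum_{p\in\pm\mathcal P} a_pe^{i\theta_p}$.

The small divisors are collected in

$$
\Delta_\ell(A)=\det(e^{-i\ell\cdot k}-A)\,\det\big(\Phi\mapsto A\Phi-e^{-i\ell\cdot k}\Phi A\big),
$$

where $\Phi$ ranges over $d\times d$ matrices.

**Proposition 2.** *There are $\gamma=\varepsilon^{\rho}$, with $0<\rho<\varrho$ independent of $\varepsilon$, a real function $Y$, counterterms $\lambda$ and a matrix $A_\infty$, all defined on the whole of $\Xi$, with these properties.*

*(a) $\|Y-Y_0\|_{1/2}+\|A_\infty-A_0\|_0\le C\varepsilon^{1-\varrho}$.*

*(b) $\lambda_p=a_p\mu_p$, where $\mu_p=c_p-2\cos k_p+O(\varepsilon^{2-\delta})$ in $C^{r-1}(\Xi)$.*

*(c) On the set*

$$\mathcal G=\{\xi:\ |\Delta_\ell(A_\infty)|\ge2\gamma|\ell|^{-\tau}\ \text{for all }\ell\in\Lambda\setminus\{0\}\},$$

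*Eq. (5) holds and $a_p\operatorname{Im}\mu_p=0$. Moreover, in the sum of the moduli of the Fourier coefficients,*

$$
Y=Y_0-\varepsilon L^{-1}N_2(Y_0)+O(\varepsilon^{2-\delta}).\tag{8}
$$

*On the finitely many modes that occur in $N_2(Y_0)$, the inverse $L^{-1}$ is $O(\varepsilon^{-\varrho})$.*

### C. The iteration

The linearization of (6) is nonlocal in $n$. The following division makes it local.

**Lemma 3.** *Let $A$ be independent of $\theta$ and close to $A_0$ in $C^r$. Every series $T$ can be written as $T=R(S-A)+B$, where $B$ is a function and $\|R\|_s+\|B\|_s\le C\|T\|_s$.*

*Proof.* Cauchy's formula on the circles $|z|=e^{\pm\sigma/2}$ gives $\|A^n\|_0\le Ce^{\sigma|n|/2}$ for all $n\in\mathbb Z$. We have $S^n-A^n=R_n(S-A)$, with $R_0=0$ and

$$
R_n=\sum_{j=0}^{n-1}A^{n-1-j}S^j\quad(n>0),\qquad R_n=-\sum_{j=n}^{-1}A^{n-1-j}S^j\quad(n<0).
$$

For $T=\sum T_nS^n$, take $R=\sum T_nR_n$ and $B=\sum T_nA^n$. In each sum $|j|\le|n|$, and $\sum_je^{\sigma|j|+\sigma|n-1-j|/2}\le Ce^{\sigma|n|}$. This gives the bound. ∎

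**Induction hypothesis.** Set

$$
\eta_0=C\varepsilon,\quad \eta_{\nu+1}=\eta_\nu^{2-\varrho},\quad s_\nu=\tfrac12(1+2^{-\nu}),\quad K_\nu=2^{\nu+2}\log(1/\eta_\nu).
$$

At stage $\nu$ we have $Z_\nu,\lambda_\nu,A_\nu$ on $\Xi$, with $\pi Z_\nu=a$. We also have series $P_\nu,Q_\nu$ on an open set $O_\nu$, on which

$$
E_\nu=F(Z_\nu,\lambda_\nu),\qquad P_\nu\,\partial_ZF(Z_\nu)\,Q_\nu=S-A_\nu+T_\nu,\qquad\|E_\nu\|_{s_\nu},\ \|T_\nu\|_{s_\nu}\le\eta_\nu .\tag{9}
$$

Each earlier step $j$ has changed $Z,\lambda,A,P,Q$ by at most $\eta_j^{1-\varrho}$ in $\|\cdot\|_{s_{j+1}}$. Initially $O_0=\Xi$ and $P_0=Q_0=1$.

Define

$$
\mathcal O_\nu(x)=\{\xi:\ |\Delta_\ell(A_j)|>x\gamma|\ell|^{-\tau}\ \text{for } j\le\nu,\ \ell\in\Lambda,\ 0<|\ell|\le K_j\}.
$$

Let $x_\nu=1-2^{-\nu-1}$ and $O_{\nu+1}=\mathcal O_\nu(x_{\nu+1})$. We perform step $\nu$ on $\mathcal O_\nu(x_\nu)\subset O_\nu$, and drop the index $\nu$.

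The symbol $\lesssim$ denotes an inequality up to a factor $C(K/\gamma)^{b_*}$. The exponent $b_*\ge\max(r+1,\tau)$ is enlarged finitely many times during the step and depends only on $m,r,\tau$. With its final value we take $\gamma=\varepsilon^{\varrho/(2b_*)}$. Since $K_\nu\le C\log^3(1/\eta_\nu)$, the factor is then at most $\eta_\nu^{-\varrho}$ for every $\nu$.

Both determinants in $\Delta_\ell$ are bounded above, so each is at least $\gamma|\ell|^{-\tau}/C$ in modulus. By Cramer's rule, both linear maps have inverses with $C^r$ norm at most

$$C\big(|\ell|^{\tau+1}/\gamma\big)^{r+1},\qquad 0<|\ell|\le K.\tag{10}$$

**Correction of the wave.** For a function $\phi$ put

$$\Gamma\phi=\sum_{0<|\ell|\le K}(e^{-i\ell\cdot k}-A)^{-1}\phi_\ell\, e^{i\ell\cdot\theta}.$$

By (10), $\|\Gamma\phi\|_s\lesssim\|\phi\|_s$ and $\|\Gamma\phi\|_0\le C\gamma^{-r-1}\|\phi\|_{1/2}$. We set

$$
Z_+=Z+Qw,\qquad\lambda_+=\lambda+\lambda',\qquad w=w_0-\Gamma P(E+\iota\lambda'),
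$$

and choose the constants $w_0,\lambda'$ so that

$$
(1-A)w_0+[P(E+\iota\lambda')]=0,\qquad\pi Qw=0 .\tag{11}
$$

Since $\Gamma P\iota=\Gamma(P-1)\iota$, the matrix of this linear system differs from (7) by $O(\gamma^{-r-1}\varepsilon^{1-\varrho})$. This is small uniformly in $\nu$. Thus (11) has a unique solution, and $\|w\|_s+\|\lambda'\|_0\lesssim\eta$.

By (9), $P F(Z_+,\lambda_+)$ is the sum of three terms: $Tw$, a Taylor remainder quadratic in $w$, and the modes $|\ell|>K$ of $P(E+\iota\lambda')$. Passing from $s_\nu$ to $s_{\nu+1}$ multiplies the bound on those modes by $e^{-K2^{-\nu-2}}=\eta$. Hence $\|E_+\|_{s_{\nu+1}}\lesssim\eta^2$.

**Correction of the linearization.** At $Z_+$, the series $T$ is replaced by

$$\widetilde T=T+\varepsilon P\big(G'(Z_+)-G'(Z)\big)Q,\qquad\|\widetilde T\|_s\lesssim\eta .$$

Write $\widetilde T=R(S-A)+B$ by Lemma 3. Let $\Phi$ be the function with modes $0<|\ell|\le K$ determined by

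$$A\Phi_\ell-e^{-i\ell\cdot k}\Phi_\ell A=B_\ell .$$

Then $\|\Phi\|_s\lesssim\eta$. Put $\Phi^+=S\Phi S^{-1}$, which is the function with coefficients $e^{-i\ell\cdot k}\Phi_\ell$. Up to terms $\lesssim\eta^2$,

$$
(1-R-\Phi^+)(S-A+\widetilde T)(1+\Phi)=S-A+B+\Phi^+A-A\Phi .
$$

The right side equals $S-A+[B]$ plus the modes $|\ell|>K$ of $B$. Therefore

$$P_+=(1-R-\Phi^+)P,\qquad Q_+=Q(1+\Phi),\qquad A_+=A-[B]$$

give $\|T_+\|_{s_{\nu+1}}\lesssim\eta^2$.

**Extension to $\Xi$.** Choose a smooth $\chi_\nu$ with values in $[0,1]$ and $C^r$ norm $O(2^{\nu r})$. It vanishes near $(-\infty,x_\nu^2]$ and equals one on $[x_{\nu+1}^2,\infty)$. Let $\psi_\nu$ be the product of the factors

$$\chi_\nu\big(|\ell|^{2\tau}|\Delta_\ell(A_j)|^2/\gamma^2\big)$$

over the pairs $(j,\ell)$ in the definition of $\mathcal O_\nu$. Then $\|\psi_\nu\|_0\lesssim1$, its support lies in $\mathcal O_\nu(x_\nu)$, and $\psi_\nu=1$ on $O_{\nu+1}$.

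We multiply the increments of $Z,\lambda,A$ by $\psi_\nu$ and extend them by zero. All increments are $\lesssim\eta$, hence at most $\eta^{1-\varrho}$. On $O_{\nu+1}$ the new errors are at most $\eta^{2-\varrho}$. This closes the induction.

**Limit.** The sequences converge on $\Xi$ in $\|\cdot\|_{1/2}$, which gives the bound (a). Moreover,

$$|A_\infty-A_j|\le2\eta_j^{1-\varrho}\ll\gamma K_j^{-\tau}.$$

Since $\Delta_\ell$ is Lipschitz in $A$ uniformly in $\ell$, the set $\mathcal G$ lies in every $O_\nu$. So (5) holds on $\mathcal G$.

The steps after the first change $Z$ and $\lambda$ by $O(\eta_1^{1-\varrho})=O(\varepsilon^{2-\delta})$. In the first step, $N_2(Y_0)$ contains only modes $e_p+e_{p'}$ with $p,p'\in\pm\mathcal P$, and none of these is a unit vector. Hence $[E_0]=O(\varepsilon^2)$, and (11) gives $w_0,\lambda'=O(\varepsilon^2)$. It follows that

$$\lambda=\lambda_0+O(\varepsilon^{2-\delta})\quad\text{in }C^r(\Xi).\tag{12}$$

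On $\mathcal G$ we also have $Z_1=Z_0-\Gamma E_0+O(\varepsilon^2)$. This gives the propagating part of (8), and (10) gives the stated bound on $L^{-1}$. The rest of (8) follows from $\Pi'Y=-\varepsilon L^{-1}\Pi'N(Y)$ and (a).

### D. Nonlinear dispersion relation

Equation (6) has two symmetries. The first is complex conjugation combined with $p\mapsto-p$. The second, for $\varphi\in\mathbb T^m$, is

$$Z_p(\theta)\mapsto e^{i\varphi_p}Z_p(\theta+\varphi),\qquad a_p\mapsto e^{i\varphi_p}a_p,\qquad\lambda_p\mapsto e^{i\varphi_p}\lambda_p .$$

The initial data and every formula of the iteration respect both. The cutoffs do so because a rotation only conjugates $A_j$ by a diagonal matrix, and because $\ell$ and $-\ell$ enter together.

Thus, on all of $\Xi$, $Y$ is real, $\lambda_{-p}=\bar\lambda_p$, and $\lambda_p$ rotates with $a_p$. The last property reads $a_p\partial_{a_p}\lambda_p-\bar a_p\partial_{\bar a_p}\lambda_p=\lambda_p$. Keeping the other parameters fixed, it implies

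$$\frac{d}{dx}\big(x\lambda_p(xa_p)\big)=2xa_p\,(\partial_{a_p}\lambda_p)(xa_p).$$

Therefore $\lambda_p=a_p\mu_p$ with

$$\mu_p=\int_0^12x\,(\partial_{a_p}\lambda_p)(xa_p)\,dx .$$

Together with (12), this proves (b). The formula remains valid when some amplitudes vanish.

On $\mathcal G$, multiply (5) by $\partial Y/\partial\theta_p$ and average over the torus. The left side is the derivative, under a translation in $\theta_p$, of the translation-invariant action

$$\Big[-\tfrac12(\omega\,\mathbf p\cdot\nabla Y)^2+\varepsilon^{-2}V(\varepsilon DY)+\varepsilon^{-2}W(\varepsilon Y)\Big].$$

It therefore vanishes. The right side is $2\operatorname{Im}(\lambda_p\bar a_p)=2|a_p|^2\operatorname{Im}\mu_p$. This completes the proof of Proposition 2. ∎

Consequently, on $\mathcal G$ the $m$ real equations

$$\operatorname{Re}\mu_p(\omega,k,a)=0,\qquad p\in\mathcal P,\tag{13}$$

remove all counterterms. They are the nonlinear dispersion relation.

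### E. Boundary layer

For any $\xi\in\Xi$ let $w_n(t)=Y(\theta_n(t))$. Its time harmonics obey $\sum_p|\partial_\xi^\beta w_{n,p}|\le C(1+n)^{|\beta|}$. We look for $y=w+v$, with $v$ bounded in the norm

$$
\|v\|_*=\max_{|\beta|\le r}\ \sup_{n\ge0,\ \xi}\ e^{\sigma n}(1+n)^{-|\beta|}\sum_p|\partial_\xi^\beta v_{n,p}| .
$$

Put $q=\varepsilon N(w)-\varepsilon N(w+v)$. By Leibniz's rule, on a fixed ball the map $v\mapsto q$ has Lipschitz constant $C\varepsilon$, and it vanishes at $v=0$. The equation $Lv=q$ is solved by

$$
\begin{aligned}
v_{n,p}&=-\sum_{j>n}\frac{\sin\kappa_p(j-n)}{\sin\kappa_p}\,q_{j,p}&&\text{(propagating)},\\
v_{n,p}&=z_p^n(h_p-w_{0,p})+\frac{z_p}{1-z_p^2}\sum_{j\ge1}\big(z_p^{|n-j|}-z_p^{n+j}\big)q_{j,p}&&\text{(evanescent)},\\
v_{n,0}&=q_{n,0}&&\text{(unpinned zero harmonic)}.
\end{aligned}\tag{14}
$$

The kernels are bounded in $\|\cdot\|_*$. In the first line, the decay of $q$ absorbs the powers of $j-n$ produced by derivatives. In the second line, the derivatives of $z_p^n$ are $O(e^{-2\sigma n})$ uniformly in $p$.

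Thus (14) is a contraction on a sufficiently large fixed ball. Its fixed point is real, with $\|v\|_*\le C$ and $\|q\|_*\le C\varepsilon$. The evanescent harmonics satisfy the boundary condition by construction. For the propagating ones it reads

$$w_{0,p}+v_{0,p}=h_p,\qquad p\in\mathcal P,\tag{15}$$

and the left side is $a_p+O(\varepsilon^{1-\varrho})$ in $C^r(\Xi)$.

Equations (13) and (15) form a small perturbation of $\cos k_p=\cos\kappa_p$, $a_p=h_p$. The implicit function theorem gives a curve $\xi(\omega)$, defined for *all* $\omega\in I$, with

$$
\|k-\kappa\|_{C^{r-1}(I)}\le C\varepsilon^{2-\delta},\qquad\|a_p-h_p\|_{C^{r-1}(I)}\le C\varepsilon^{1-\varrho}.\tag{16}
$$

We define the closed set $I_\varepsilon=\{\omega\in I:\xi(\omega)\in\mathcal G\}$. For $\omega\in I_\varepsilon$, the sequence $y=w+v$ solves (4) and the boundary condition. The equation itself shows that $y_n$ is $C^2$ in time for $n\ge1$.

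In the pinned case, (2) and (3) follow with $U=Y$.

In the unpinned case the mean displacement is $\varepsilon\sum_{j<n}y_{j,0}$. The second determinant in $\Delta_\ell$ has $1-e^{-i\ell\cdot k}$ as a factor, with bounded cofactor. Hence $|1-e^{-i\ell\cdot k}|\ge\gamma|\ell|^{-\tau}/C$ for $\ell\in\Lambda\setminus\{0\}$. The function

$$\Psi=\sum_{\ell\in\Lambda\setminus\{0\}}\frac{Y_\ell\,e^{i\ell\cdot\theta}}{e^{-i\ell\cdot k}-1}$$

is therefore analytic and $O(\varepsilon/\gamma)$. With $b=[Y]=O(\varepsilon)$,

$$\sum_{j<n}w_{j,0}=bn+\Psi(\theta_n)-\Psi(0).$$

Take for $U$ the oscillating part of $Y$ plus $\Psi-\Psi(0)+\sum_{j\ge0}v_{j,0}$. Then (2) and (3) hold again.

### F. Excluded frequencies

If $m\le1$, then $\Lambda=\{0\}$ and nothing is excluded. Let $m\ge2$.

The functions $1$ and $\kappa_p$, $p\in\mathcal P$, are linearly independent on every subinterval of $I$. To see this, differentiate a linear relation and use

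$$
\frac{d\kappa_p}{d\omega}=\frac{2p^2\omega}{\sqrt{(p^2\omega^2-\omega_0^2)(4+\omega_0^2-p^2\omega^2)}} .
$$

Continue the relation analytically to larger $\omega$. The largest $p$ that occurs becomes singular at the upper band edge while all smaller ones remain regular, which is a contradiction.

Along the curve $\xi(\omega)$, the matrix $A_\infty$ is $O(\varepsilon^{1-\varrho})$-close in $C^{r-1}$ to $A^*=A_0|_{k=\kappa}$. The eigenvalues of $A^*$ are $1$ and $e^{2i\kappa_p}$, $p\in\pm\mathcal P$. Cover $I$ by finitely many closed intervals, on each of which they avoid a fixed ray from the origin. On one such interval define

$$H=-i\log A_\infty,\qquad\mathcal H=H\oplus(H\otimes1-1\otimes H).$$

The matrix $\mathcal H$ has size $M=d+d^2$. Let $\zeta_1,\dots,\zeta_M$ be its eigenvalues. Factoring the determinants gives

$$|\Delta_\ell(A_\infty)|\ge C^{-1}\prod_{i}\operatorname{dist}(\ell\cdot k+\zeta_i,\,2\pi\mathbb Z).$$

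If the condition for $\ell$ in $\mathcal G$ fails, one of these distances is at most $C(\gamma|\ell|^{-\tau})^{1/M}$. Then, for some integer $|j|\le C|\ell|$,

$$
|\mathcal D_{\ell j}(\omega)|\le C(\gamma|\ell|^{-\tau})^{1/M},\qquad\mathcal D_{\ell j}=|\ell|^{-M}\det(\ell\cdot k-2\pi j+\mathcal H).\tag{17}
$$

Uniformly in $\ell$ and $j$, the function $\mathcal D_{\ell j}$ is $O(\varepsilon^{1-\varrho})$-close in $C^{r-1}$ to its unperturbed value

$$
\prod_{i=1}^M\frac{(\ell+\ell_i)\cdot\kappa(\omega)-2\pi j_i}{|\ell|}.\tag{18}
$$

Here $|j_i|\le C|\ell|$, and each $\ell_i$ has the form $0$, $\pm2e_p$ or $2e_p-2e_{p'}$, with $p,p'\in\pm\mathcal P$. Such a vector belongs to $\Lambda$ only if it is zero. Since $\ell\in\Lambda\setminus\{0\}$, we have $\ell+\ell_i\ne0$, and so

$$\tfrac15\le|\ell+\ell_i|/|\ell|\le5 .$$

The products (18) thus lie in a compact finite-dimensional family of analytic functions. By the linear independence above, no member vanishes identically. By compactness there are $r_0\ge1$ and $c_*>0$ such that, at each $\omega$, every member has a derivative of order at most $r_0$ with modulus at least $c_*$. These constants depend only on $I$ and $\omega_0$. We fix

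$$r=r_0+2,\qquad\tau=(m+2)Mr_0 .$$

The functions $\operatorname{Re}\mathcal D_{\ell j}$ have the same property with $c_*/2$, and they are uniformly bounded in $C^{r_0+1}$. The interval therefore splits into a bounded number of pieces, on each of which one derivative of order $i\le r_0$ stays above $c_*/4$ in modulus.

If $i=0$, the piece contains no solution of (17). Otherwise we use the sublevel estimate [11]: if $\phi$ is real and $|\phi^{(i)}|\ge c$ on an interval, then $|\{|\phi|\le x\}|\le C_i(x/c)^{1/i}$ there. Summing over $j$ and $\ell$,

$$
|I\setminus I_\varepsilon|\le C\sum_{\ell\ne0}|\ell|\,(\gamma|\ell|^{-\tau})^{1/(Mr_0)}\le C\gamma^{1/(Mr_0)}=C\varepsilon^\vartheta .
$$

Finally, all objects above are limits of Borel functions of $(\varepsilon,\omega)$. By Fubini's theorem, the series

$$\sum_j2^j\,\big|\{\varepsilon\in[2^{-j-1},2^{-j}]:\omega\notin I_\varepsilon\}\big|,$$

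taken over large $j$, has finite integral over $\omega\in I$. Its terms therefore tend to zero for almost every $\omega$. This is the density statement, and Theorem 1 is proved. ∎

## IV. The lattice of magnetic dipoles

For a repulsion proportional to the distance to the power $-\alpha$, with unit spacing,

$$V'(x)=\frac{1-(1+x)^{-\alpha}}{\alpha},\qquad f_2=-\frac{\alpha+1}{2}.$$

The restoring force of a pendulum is odd, so $g_2=0$. The normalized frequencies of [2] are $\Omega=\omega/2$ and $\Omega_0=\omega_0/2$. Theorem 1 applies to this chain without truncating either force. We keep $f_2$ and $g_2$ general in the formulas.

### A. Harmonic generation

**Corollary 4.** *Let $h(t)=\cos t$, $1\in\mathcal P$ and $\omega\in I_\varepsilon$. Denote the time average of $u_n$ by $\langle u_n\rangle$. Uniformly in $n\ge0$ and $t$,*

$$
u_n=\langle u_n\rangle+\varepsilon\cos(\omega t-k_1n)+\varepsilon^2\Big[\mathcal B\,(e^{-2ik_1n}-z^n)\,e^{2i\omega t}+\text{c.c.}\Big]+O(\varepsilon^{3-\delta}).\tag{19}
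$$

*Here $z=e^{-ik_2}$ if the second harmonic propagates, $z=z_2$ otherwise, and*

$$
\mathcal B=\frac{g_2-2if_2(\omega^2-\omega_0^2)\sin\kappa_1}{4\,[\,3\omega_0^2+(\omega^2-\omega_0^2)^2\,]} .
$$

*The static mode satisfies, uniformly in $n$,*

$$
\begin{aligned}
\langle u_n\rangle&=-\frac{\varepsilon^2g_2}{2\omega_0^2}\,(1-z_0^n)+O(\varepsilon^{3-\delta})&&\text{(pinned)},\\
\langle u_{n+1}-u_n\rangle&=-\tfrac12\varepsilon^2f_2\,\omega^2+O(\varepsilon^{3-\delta})&&\text{(unpinned)}.
\end{aligned}\tag{20}
$$

*Proof.* By (16), $Y_0=\cos\theta_1+O(\varepsilon^{1-\varrho})$. We may therefore replace $N_2(Y_0)$ by $N_2(\cos\theta_1)$ in (8), at a cost $O(\varepsilon^{2-2\varrho})$. In its coefficients we may also replace $k_1$ by $\kappa_1$. Recall that $4\sin^2(\kappa_1/2)=\omega^2-\omega_0^2$.

The coefficient of $e^{2i\theta_1}$ in $N_2(\cos\theta_1)$ is

$$
\tfrac14g_2+\tfrac14f_2(e^{2i\kappa_1}-1)(e^{-i\kappa_1}-1)^2=\tfrac14\big[g_2-2if_2(\omega^2-\omega_0^2)\sin\kappa_1\big].
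$$

On that mode $L$ equals

$$c_2-2\cos2\kappa_1=-3\omega_0^2-(\omega^2-\omega_0^2)^2 .$$

The constant term of $N_2(\cos\theta_1)$ is $g_2/2$ in the pinned case, where $L=\omega_0^2$ on constants. It is $f_2\omega^2/2$ in the unpinned case, where $L=1$. Hence

$$Y=Y_0+\varepsilon(\mathcal Be^{2i\theta_1}+\text{c.c.})+\varepsilon b_0+O(\varepsilon^{2-\delta}),$$

with $b_0=-g_2/(2\omega_0^2)$ or $b_0=-f_2\omega^2/2$, respectively.

The driver has no evanescent harmonics, so (14) gives $\|v\|_*=O(\varepsilon)$ and $\|q\|_*=O(\varepsilon^2)$. Up to $O(\varepsilon^2)$, the boundary layer thus consists of the evanescent terms $-z_p^nw_{0,p}$.

Equation (15) then gives, up to $O(\varepsilon^{2-\delta})$, the values $a_1=1/2$, $a_2=-\varepsilon\mathcal B$ when $2\in\mathcal P$, and $a_p=0$ for $p\ge3$. Substitution yields (19) and (20). ∎

When the second harmonic propagates, the modulus of its Fourier coefficient is

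$$2\varepsilon^2|\mathcal B|\,\big|\sin\tfrac12(2k_1-k_2)n\big|+O(\varepsilon^{3-\delta}).$$

The beating therefore persists along the entire chain, with coherence length $\pi/|2k_1-k_2|$ fixed by the nonlinear dispersion relation (13).

For $W\equiv0$ we have $|\mathcal B|=\frac18(\alpha+1)\cot(\kappa_1/2)$. This recovers the second-harmonic amplitude of [1,2], now with the exact wavenumbers and an error bound independent of distance.

### B. Chain dilatation

Without pinning, (20) gives the mean strain $\varepsilon^2(\alpha+1)\Omega^2$, in agreement with [2]. With pinning, the second-order static mode does not depend on $f_2$. A plateau appears at this order only when the on-site potential is asymmetric. For pendula, $\langle u_n\rangle=O(\varepsilon^{3-\delta})$ along the whole chain.

The reason is a balance of forces. For any periodic solution, averaging (1) in time and summing over sites gives

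$$
\sum_{j=1}^n\langle W'(u_j)\rangle=\langle V'(u_{n+1}-u_n)\rangle-\langle V'(u_1-u_0)\rangle .\tag{21}
$$

Take the harmonic on-site potential used in the model of [2], and assume bounded bond forces. Then $n^{-1}\sum_{j\le n}\langle u_j\rangle\to0$ at any amplitude, so $\langle u_n\rangle$ cannot converge to a nonzero constant. A uniform radiation stress exerts no net force on a particle.

The saturation reported in [2] was attributed there to a forced zero-frequency component. Equations (20) and (21) show that the steady lossless chain has no constant component of that kind. The measurements were made over a finite distance and time in a chain with losses, and we do not analyse those effects.

## V. Conclusions

We have constructed exact outgoing periodic states of a boundary-driven chain for arbitrary analytic forces, any prescribed small driver and any number of propagating harmonics. For most frequencies, this extends the existence theory of [3] to the non-integrable multi-phase case and to pinned chains. It also replaces the truncated expansions of [1,2] by formulas that are valid at every distance and include the on-site potential.

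We make no claim about the excluded frequencies. We have not estimated $\varepsilon_0$, so the experimental amplitudes of [2] need not be covered. Uniqueness of these states, and convergence to them from a chain initially at rest, are not proved here.
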